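\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:} }

\begin{document}

\title[Multiple speed wave equations in exterior domains]
{A short proof of global existence for multiple speed quasilinear wave equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

We give a short proof of the theorem of Metcalfe-Nakamura-Sogge \cite{MNS} on quadratic, quasilinear Dirichlet-wave equations with several propagation speeds. The theorem provides small global solutions outside any compact obstacle for which local energy decays exponentially, possibly with a loss of derivatives. Its null condition constrains only the action of each wave family on itself. A stronger null condition had been needed by Metcalfe-Sogge \cite{MS}, and the boundaryless case goes back to Yokoyama \cite{Y}, Sideris-Tu \cite{ST} and Kubota-Yokoyama \cite{KY}. We treat the same obstacles, equations and data as \cite{MNS}. Apart from local existence, we quote only textbook facts, such as Kirchhoff's formula, elliptic regularity and Sobolev's inequality.

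The original proof commutes the equation with up to four powers of the scaling vector field. It uses weighted $L^2_tL^2_x$ estimates and exterior versions of the Klainerman-Sideris inequalities, and it closes six coupled bounds. Other proofs by $L^2$ methods have since been found in related settings. See Metcalfe-Sogge \cite{MS2} for star-shaped obstacles, Lindblad-Nakamura-Sogge \cite{LNS} for the standard null condition, and Facci-Metcalfe \cite{FM} and Zhang-Zhou \cite{ZZ} for one speed and no obstacle.

The simplest earlier proof that we know for general obstacles and several speeds, and the closest to ours, is that of Katayama-Kubo \cite{KK}, which treats compactly supported data. They dispense with scaling and with space-time $L^2$ estimates. Instead they quote from \cite{KaY} and \cite{KY} sharp weighted $L^\infty$ estimates for waves in Minkowski space and for their gradients, and transfer these to the exterior domain. They then propagate three pointwise bounds by alternating several times between energy and decay estimates. They obtain better decay than we do, and they allow higher order terms.

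Two observations make a shorter argument possible. The first is that the gradient estimates of \cite{KaY} and \cite{KY} are not needed. Once the solution itself decays almost like $t^{-1}$, the angular part of the Laplacian is a harmless forcing term, and the whole gradient can be recovered by integrating along radial light rays. The second is that two interpolations on sets of unit size replace the alternation between energy and decay. One controls the boundary terms produced by the rotations, and the other restores all of the derivatives lost in the pointwise estimates. As a result, our continuity argument involves a single inequality.

Several ingredients are borrowed. The energy estimates for time derivatives, coupled with elliptic regularity, follow \cite{KSS3} and \cite{MS}. Theorem \ref{thm3.1} is a variant of an estimate in \cite{KK}, which we prove from John's radial majorant \cite{J} by the cutoff method of Shibata-Tsutsumi \cite{ShT}. Its weights are those of \cite{KY} and \cite{KK}. The treatment of null forms by integration along incoming rays is due to Katayama-Kubo \cite{KK2}. Integration along outgoing rays is classical for one speed (see, e.g., Lindblad \cite{L}), and interpolation against a slowly growing energy is a familiar device. Our contribution is the way these are combined.

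The only vector fields that we commute with the equation are
\[
Z=\{\partial_0,\dots,\partial_3,\ \Omega_{ij}=x_i\partial_j-x_j\partial_i\},\qquad \partial_0=\partial_t.
\]
We write $r=|x|$, $\omega=x/r$, $\jb{s}=(1+s^2)^{1/2}$, $v'=\partial v=\nabla_{t,x}v$, and
\[
|v|_n=\sum_{|\alpha|\le n}|Z^\alpha v|.
\]
The fields $Z$ commute with $\Box_c=\partial_t^2-c^2\Delta$, and $[Z,\partial]$ is a linear combination of translations. Hence $|v'|_n\approx\sum_{|\alpha|\le n}|(Z^\alpha v)'|$.

Let $\K\subset\{|x|<1\}$ be a nonempty compact obstacle in $\R^3$ with smooth boundary, and let $\E$ be the closure of $\R^3\backslash\K$. The hypothesis on $\K$ is that, for some $a,C>0$,
\begin{equation}\label{1.1}
\|v'(t,\cdot)\|_{L^2(r<4)}\le Ce^{-at}\sum_{|\alpha|\le1}\|\partial_x^\alpha v'(0,\cdot)\|_2
\end{equation}
for all smooth solutions of $\Box_1v=0$, $v|_{\partial\K}=0$, with Cauchy data supported in $r\le4$. Spatial norms are always taken over subsets of $\E$. This hypothesis holds for nontrapping obstacles \cite{MRS} and for Ikawa's unions of convex bodies \cite{I}; see the discussion in \cite{MNS}.

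Given distinct positive speeds $c_1,\dots,c_D$, we study the system
\begin{equation}\label{1.2}
\begin{cases}
\Box_{c_I}u^I=Q^I(du,d^2u)\quad\text{in }\R_+\times\E,\qquad 1\le I\le D,\\
u|_{\partial\K}=0,\\
u(0,\cdot)=f,\quad\partial_tu(0,\cdot)=g.
\end{cases}
\end{equation}
The nonlinearity is $Q^I=\sum_{J,K=1}^DQ^I_{JK}$, where
\begin{equation}\label{1.3}
Q^I_{JK}=\sum_{j,k=0}^3A^{I,jk}_{JK}\partial_ju^J\partial_ku^K
+\sum_{j,k,l=0}^3B^{IJ,jk}_{K,l}\partial_lu^K\partial_j\partial_ku^J.
\end{equation}
The coefficients are real constants, and
\begin{equation}\label{1.4}
B^{IJ,jk}_{K,l}=B^{JI,jk}_{K,l}=B^{IJ,kj}_{K,l}.
\end{equation}
The null condition concerns only the terms $Q^I_{II}$. It asks that, for each $I$,
\begin{equation}\label{1.5}
\sum_{j,k}A^{I,jk}_{II}\xi_j\xi_k=\sum_{j,k,l}B^{II,jk}_{I,l}\xi_j\xi_k\xi_l=0
\quad\text{if}\quad\xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2).
\end{equation}
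For small data, the equation determines each $\partial_t^ku(0,\cdot)$ from $f$ and $g$. The data satisfy the compatibility conditions to infinite order if all of these functions vanish on $\partial\K$.

The following is Theorem 1.1 of \cite{MNS}, with the same number of derivatives as in the proof given there.

\begin{theorem}\label{thm1.1}
Assume \eqref{1.1}, \eqref{1.4} and \eqref{1.5}. There is an $\eps_0>0$ with the following property. If $f,g\in C^\infty(\E)$ satisfy the compatibility conditions to infinite order and
\begin{equation}\label{1.6}
\sum_{|\alpha|\le101}\|\jb{r}^{|\alpha|}\partial_x^\alpha f\|_2
+\sum_{|\alpha|\le100}\|\jb{r}^{1+|\alpha|}\partial_x^\alpha g\|_2\le\eps<\eps_0,
\end{equation}
then \eqref{1.2} has a unique solution $u\in C^\infty([0,\infty)\times\E)$.
\end{theorem}

The $L^2$ estimates are proved in \S2 and the pointwise estimates in \S3. The null forms and the interpolation inequality are treated in \S4, and the continuity argument occupies \S5. Throughout, $S_T=[0,T]\times\E$, and $C_0^\infty(S_T)$ consists of the smooth functions on $S_T$ that vanish for large $r$. The constants implicit in $\lesssim$ and $\approx$ never depend on $T$, on $\eps$, or on the size of a support.

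\section{Energy Estimates and Local Decay.}

Given smooth functions $\gamma^{IJ,jk}=\gamma^{JI,jk}=\gamma^{IJ,kj}$, put
\[
(\Box_\gamma v)^I=\Box_{c_I}v^I+\sum_{J,j,k}\gamma^{IJ,jk}\partial_j\partial_kv^J.
\]
With the choice
\begin{equation}\label{2.1}
\gamma^{IJ,jk}=-\sum_{K,l}B^{IJ,jk}_{K,l}\partial_lu^K,
\end{equation}
the equation in \eqref{1.2} says that $\Box_\gamma u$ is a quadratic form in $u'$. The energy density and its flux are
\begin{align*}
e_0(v)&=\sum_I\bigl((\partial_tv^I)^2+c_I^2|\nabla_xv^I|^2\bigr)
+2\sum_{I,J,k}\gamma^{IJ,0k}\partial_tv^I\partial_kv^J\\
&\qquad-\sum_{I,J,j,k}\gamma^{IJ,jk}\partial_jv^I\partial_kv^J,\\
e_i(v)&=-2\sum_Ic_I^2\partial_tv^I\partial_iv^I+2\sum_{I,J,k}\gamma^{IJ,ik}\partial_tv^I\partial_kv^J,\qquad i=1,2,3.
\end{align*}
Let $c_*=2\max_Ic_I$. We assume that $\|\gamma\|_\infty$ is so small that $e_0\approx|v'|^2$ and $|(e_1,e_2,e_3)|\le c_*e_0$.

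\begin{lemma}\label{lem2.1}
Let $\psi\ge0$ be locally Lipschitz with $\partial_t\psi+c_*|\nabla_x\psi|\le0$. Let $v\in C^\infty(S_T)$, and suppose that $\psi$ or $v$ vanishes for large $r$. Then
\[
\frac{d}{dt}\int_\E\psi\,e_0(v)\,dx\lesssim
\int_\E\psi\bigl(|\Box_\gamma v|+|\gamma'||v'|\bigr)|v'|\,dx
+\int_{\partial\K}\psi\,|\partial_tv||v'|\,dS.
\]
\end{lemma}

\pf{Lemma \ref{lem2.1}}By the symmetry of $\gamma$,
\[
\sum_{j=0}^3\partial_je_j=2\,\partial_tv\cdot\Box_\gamma v+O(|\gamma'||v'|^2).
\]
Multiply by $\psi$ and integrate by parts. The derivatives of $\psi$ contribute $\sum_{j=0}^3e_j\partial_j\psi\le0$. On the boundary we use $|e_i|\lesssim|\partial_tv||v'|$ for $i\ge1$.\qed

\begin{corollary}\label{cor2.2}
Let $u,\tilde u\in C^\infty(S_T)$ satisfy the equation and the boundary condition in \eqref{1.2}, and let $\|u'\|_\infty$ be small. If their Cauchy data agree for $|x-x_0|\le R$, then $u=\tilde u$ for $|x-x_0|+c_*t\le R$.
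\end{corollary}

\pf{Corollary \ref{cor2.2}}Define $\gamma$ by \eqref{2.1}. The difference $v=\tilde u-u$ vanishes on $\partial\K$, and $\Box_\gamma v=O(|v'|)$ on compact sets. Apply Lemma \ref{lem2.1} with $\psi=(R-|x-x_0|-c_*t)_+$, and then Gronwall's inequality.\qed

\medskip
Time derivatives preserve the boundary condition. The other derivatives are recovered from the equation.

\begin{lemma}\label{lem2.3}
If $c>0$ and $v\in C_0^\infty(S_T)$ vanishes on $\partial\K$, then at each time
\[
\sum_{|\alpha|\le n}\|\partial^\alpha v'\|_{L^2(r<3)}\lesssim
\sum_{j\le n}\|\partial_t^jv'\|_{L^2(r<4)}+\sum_{|\alpha|\le n-1}\|\partial^\alpha\Box_cv\|_{L^2(r<4)}.
\]
The same holds with all three norms taken over $\E$.
\end{lemma}

\pf{Lemma \ref{lem2.3}}If $h$ vanishes on $\partial\K$ and for large $r$, elliptic regularity and Poincar\'e's inequality give
\[
\|\nabla_xh\|_{H^{s+1}(r<R)}\lesssim\|\Delta h\|_{H^s(r<R')}+\|\nabla_xh\|_{L^2(r<R')}
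\]
for $1<R<R'<\infty$, and also for $R=R'=\infty$. Take $h=\partial_t^jv$ with $j+s\le n-1$, so that $c^2\Delta h=\partial_t^{j+2}v-\partial_t^j\Box_cv$. This trades two spatial derivatives for two time derivatives. The lemma follows by induction on the number of spatial derivatives.\qed

\medskip
The next lemma is the only place where \eqref{1.1} is used.

\begin{lemma}\label{lem2.4}
Let $c,\mu>0$. Suppose that $y\in C_0^\infty(S_T)$ vanishes on $\partial\K$, and that $\Box_cy$ and the Cauchy data of $y$ are supported in $r\le2$. If $|y|_{n+3}\le1$ at $t=0$ and $|\Box_cy|_{n+2}\le\jb{t}^{-\mu}$, then
\[
|y|_n\lesssim\jb{t}^{-\mu}\qquad\text{for }r\le2.
\]
\end{lemma}

\pf{Lemma \ref{lem2.4}}By rescaling time we may take $c=1$. Let $v_0,v_1\in C^\infty(\E)$ be supported in $r\le2$, with $v_0|_{\partial\K}=0$. We claim that the finite energy Dirichlet solution of $\Box_1v=0$ with these data satisfies
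\begin{equation}\label{2.2}
\|v'(t,\cdot)\|_{L^2(r<4)}\lesssim e^{-at/2}M,\qquad M=\|v_0\|_{C^2}+\|v_1\|_{C^1},
\end{equation}
whether or not further compatibility conditions hold.

For $0<h\le1$, choose $\theta$ that vanishes within distance $h$ of $\K$, equals $1$ beyond distance $2h$, and satisfies $|\partial^\alpha\theta|\lesssim h^{-|\alpha|}$. The collar where $\theta\ne1$ has volume $O(h)$, and $|v_0|\lesssim hM$ there. The data $\theta(v_0,v_1)$ launch a smooth solution, which by \eqref{1.1} contributes $O(e^{-at}h^{-1/2}M)$ to the left side of \eqref{2.2}. The remainder contributes $O(h^{1/2}M)$ by conservation of energy. Taking $h=e^{-at}$ proves the claim.

Duhamel's principle and \eqref{2.2}, applied to $\partial_t^jy$ with $j\le n+1$, now give
\[
\|\partial_t^jy'(t,\cdot)\|_{L^2(r<4)}\lesssim e^{-at/2}+\int_0^te^{-a(t-s)/2}\jb{s}^{-\mu}\,ds\lesssim\jb{t}^{-\mu}.
\]
By Lemma \ref{lem2.3} and Poincar\'e's inequality, $\|\partial^\alpha y\|_{L^2(r<3)}\lesssim\jb{t}^{-\mu}$ for $|\alpha|\le n+2$. Sobolev's inequality finishes the proof.\qed

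\section{Pointwise Estimates.}

From now on $\delta=1/15$ and $c_0=0$. We use the weights
\[
\tau=\jb{t+r},\qquad z_J=\jb{r-c_Jt},\quad0\le J\le D,
\]
so that $z_0=\jb{r}$. Each $z_J$ is $O(\tau)$, and $\max(z_0,z_J)\approx\tau$ if $J\ge1$. Therefore
\begin{equation}\label{3.1}
z_0^{-1}z_J^{-p}\lesssim\tau^{-\min(1,p)}\min(z_0,z_J)^{-\max(1,p)},\qquad J\ge1,\quad p>0.
\end{equation}

Fix $I\ge1$, write $c=c_I$, and set
\[
z=\min_{0\le J\le D}z_J,\qquad\hat z=\min_{0\le J\le D,\ J\ne I}z_J.
\]
In the quadrant $t,r\ge0$, we call the lines $r+ct=\sigma$ incoming rays and the lines $r-ct=\sigma$ outgoing rays. Along a ray, $r-c_Jt$ is a nonconstant affine function of $t$, unless the ray is outgoing and $J=I$. Hence, uniformly in $\sigma$,
\begin{alignat}{3}
\tau&\approx\jb{\sigma},\qquad&\int z^{-1-\delta}\,dt&\lesssim1&\qquad&\text{on incoming rays},\label{3.2}\\
z_I&=\jb{\sigma},\qquad&\int\hat z^{-1-\delta}\,dt&\lesssim1&\qquad&\text{on outgoing rays}.\label{3.3}
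\end{alignat}

Our decay estimate for the scalar Dirichlet problem is the following.

\begin{theorem}\label{thm3.1}
Let $0<\mu\le1$, and let $v\in C_0^\infty(S_T)$ vanish on $\partial\K$. Suppose that
\begin{equation}\label{3.4}
\bigl(z_0|v|_m+z_0^2|v'|_m\bigr)\big|_{t=0}\le1
\end{equation}
and
\begin{equation}\label{3.5}
z_0|\Box_cv|_m\le\tau^{-\mu}z^{-1-\delta}
\end{equation}
hold with $m=n+4$. If $\mu<1$, then $|v|_n\lesssim\tau^{-\mu}$ on $S_T$. If $\mu=1$, the same bound holds for $r\le2+ct/2$.
\end{theorem}

We first prove the boundaryless version, in which no derivatives are lost.

\begin{lemma}\label{lem3.2}
If $v\in C^\infty([0,T]\times\R^3)$ satisfies \eqref{3.4} and \eqref{3.5} with $m=n$, then the conclusion of Theorem \ref{thm3.1} holds on $[0,T]\times\R^3$.
\end{lemma}

\pf{Lemma \ref{lem3.2}}Since $Z$ commutes with $\Box_c$, we may take $n=0$. Let $M_bh(x)$ be the mean of $h$ over the sphere of radius $b$ centered at $x$. Kirchhoff's formula gives
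\[
|v(t,\cdot)|\lesssim M_{ct}|v(0,\cdot)|+tM_{ct}|v'(0,\cdot)|+\int_0^t(t-s)M_{c(t-s)}|\Box_cv(s,\cdot)|\,ds.
\]
The hypotheses provide radial majorants for the three functions on the right, and for radial $h$,
\[
M_bh(x)=\frac1{2br}\int_{|r-b|}^{r+b}\rho\,h(\rho)\,d\rho.
\]
Thus the first term is at most $\min(1,1/\max(r,ct))\lesssim\tau^{-1}$. The second is $O(\Phi)$, where
\[
\Phi=\frac1r\int_{ct-r}^{ct+r}\jb{\sigma}^{-\mu}\,d\sigma.
\]
The third is bounded by a constant times
\[
\frac1r\int_0^t\int_{|r-c(t-s)|}^{r+c(t-s)}(\tau^{-\mu}z^{-1-\delta})(s,\rho)\,d\rho\,ds.
\]
Here $\sigma=\rho+cs$ lies in $[ct-r,ct+r]$. Integrating first along incoming rays and using \eqref{3.2}, we see that this term is also $O(\Phi)$.

If $r\le2+ct/2$, then $\jb{\sigma}\approx\tau$ on $[ct-r,ct+r]$, and so $\Phi\lesssim\tau^{-\mu}$. If $r>2+ct/2$ and $\mu<1$, then $\Phi\lesssim r^{-\mu}\approx\tau^{-\mu}$.\qed

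\medskip
\pf{Theorem \ref{thm3.1}}Fix $\chi\in C^\infty(\R^3)$ with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. Let $w$ solve $\Box_cw=\chi\Box_cv$ in $[0,T]\times\R^3$ with the Cauchy data of $\chi v$. At $t=0$, the equation shows that the derivatives of $w$ of order at most $n+5$ agree with those of $v$ for $r>2$ and are bounded for $r\le2$. Lemma \ref{lem3.2} therefore gives $|w|_{n+4}\lesssim\jb{t}^{-\mu}$ for $r\le2$.

The function $y=v-\chi w$ vanishes on $\partial\K$. Its Cauchy data are supported in $r\le2$, and so is
\[
\Box_cy=(1-\chi^2)\Box_cv-[\Box_c,\chi]w.
\]
Moreover, $|y|_{n+4}\lesssim1$ at $t=0$, and $|\Box_cy|_{n+3}\lesssim\jb{t}^{-\mu}$. By Lemma \ref{lem2.4},
\[
|v|_{n+1}\lesssim|y|_{n+1}+|w|_{n+1}\lesssim\jb{t}^{-\mu}\qquad\text{for }r\le2.
\]
This proves the theorem for $r\le2$. Since $\Box_c(\chi v)=\chi\Box_cv+[\Box_c,\chi]v$ and $z\approx1$ for $r\le2$, it also shows that a fixed multiple of $\chi v$ satisfies the hypotheses of Lemma \ref{lem3.2}. That lemma gives the result for $r\ge2$.\qed

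\medskip
To estimate the gradient, we use polar coordinates in the region $r\ge1$. We have
\begin{equation}\label{3.6}
\partial_r=\omega\cdot\nabla_x,\qquad\partial_i=\omega_i\partial_r+\frac1r\sum_{j=1}^3\omega_j\Omega_{ji}.
\end{equation}
Let $\Gamma=\{\partial_t,\partial_r,\Omega_{ij}\}$. All $Z$ and $\Gamma$ derivatives of the coefficients in \eqref{3.6} are bounded for $r\ge1$. By Leibniz's rule,
\begin{equation}\label{3.7}
|v|_n\approx\sum_{|\alpha|\le n}|\Gamma^\alpha v|,\qquad|r^{\pm1}v|_n\approx r^{\pm1}|v|_n,\qquad r\ge1.
\end{equation}
Put $\partial_\pm=\partial_t\pm c\,\partial_r$ and
\[
R_n(v)=r|\Box_cv|_n+r^{-1}|v|_{n+2}.
\]

\begin{lemma}\label{lem3.3}
Let $0<\mu\le1$, and let $v\in C^\infty(S_T)$ satisfy \eqref{3.4} with $m=n$.
\begin{enumerate}
\item[(a)] If $R_n(v)\le\tau^{-\mu}z^{-1-\delta}$ for $r\ge1$, then $|\partial_+(rv)|_n\lesssim\tau^{-\mu}$ for $r\ge1$.
\item[(b)] If $R_n(v)\le z_I^{-\mu}\hat z^{-1-\delta}$ for $r\ge1$, then $|\partial_-(rv)|_n\lesssim z_I^{-\mu}$ for $r\ge1$.
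\end{enumerate}
\end{lemma}

\pf{Lemma \ref{lem3.3}}The fields $\Gamma$ commute with $\partial_\pm$, and
\[
\partial_+\partial_-(rv)=r\,\Box_cv+\frac{c^2}r\sum_{i<j}\Omega_{ij}^2v.
\]
By \eqref{3.7}, it follows that $|\partial_\mp\Gamma^\alpha\partial_\pm(rv)|\lesssim R_n(v)$ for $|\alpha|\le n$. At $t=0$ we have $|\partial_\pm(rv)|_n\lesssim\jb{r}^{-1}$.

For (a), fix $\omega$, integrate backwards along the incoming ray to $t=0$, and use \eqref{3.2}. This ray stays in $r\ge1$. For (b), integrate backwards along the outgoing ray until it meets $t=0$ or $r=1$, and use \eqref{3.3}. If the ray meets $r=1$, then at that point $|\partial_-(rv)|_n\lesssim|v|_{n+1}\le R_n(v)\le z_I^{-\mu}$.\qed

\section{Null Form Bounds and Sobolev-type Estimates.}

We keep the notation $c=c_I$ and $\partial_\pm=\partial_t\pm c\,\partial_r$. The first lemma recovers the gradient from $\partial_\pm(rv)$, and shows that each term of a null form contains a better factor (cf. \cite{KK2}, \cite{ST}).

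\begin{lemma}\label{lem4.1}
Let $v=u^I$ be smooth, and assume \eqref{1.5}. Then, for $r\ge1$,
\begin{align}
r|v'|_n&\lesssim|\partial_+(rv)|_n+|\partial_-(rv)|_n+|v|_{n+1},\label{4.1}\\
r|Q^I_{II}|_n&\lesssim\bigl(|\partial_+(rv)|_{n+1}+|v|_{n+2}\bigr)|v'|_{n+1}.\label{4.2}
\end{align}
\end{lemma}

\pf{Lemma \ref{lem4.1}}Let $\xi=(1,-\omega/c)$ and $\bar\partial_j=\partial_j-\xi_j\partial_t$. Then $\bar\partial_0=0$, and \eqref{3.6} gives
\[
r\bar\partial_iv=c^{-1}\omega_i\partial_+(rv)-\omega_iv+\sum_j\omega_j\Omega_{ji}v,\qquad i=1,2,3.
\]
Thus $r|\bar\partial v|_n\lesssim|\partial_+(rv)|_n+|v|_{n+1}$. Since $2r\partial_tv=\partial_+(rv)+\partial_-(rv)$, this proves \eqref{4.1}. Next,
\[
\partial_jv-\xi_j\partial_tv=\bar\partial_jv,\qquad
\partial_j\partial_kv-\xi_j\xi_k\partial_t^2v=\partial_j\bar\partial_kv+\xi_k\partial_t\bar\partial_jv+(\partial_j\xi_k)\partial_tv.
\]
As $|\partial\xi|_n\lesssim1/r$, both differences are $O\bigl(r^{-1}(|\partial_+(rv)|_{n+1}+|v|_{n+2})\bigr)$ when measured by $|\cdot|_n$. By \eqref{1.5}, $Q^I_{II}$ vanishes if each $\partial_jv$ is replaced by $\xi_j\partial_tv$ and each $\partial_j\partial_kv$ by $\xi_j\xi_k\partial_t^2v$. Leibniz's rule now gives \eqref{4.2}.\qed

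\medskip
For $x\in\E$, define
\[
A_x=\{y\in\E:|y|\le2\}\ \text{ if }r\le2,\qquad A_x=\{y:r-1\le|y|\le r\}\ \text{ if }r>2.
\]
Each of the weights $\tau$ and $z_J$ varies by at most a bounded factor on the cell $[t-1,t]\times A_x$. The first estimate below is the usual weighted Sobolev inequality (see \cite{K}). The second is the interpolation inequality mentioned in the introduction.

\begin{lemma}\label{lem4.2}
If $v\in C^\infty(S_T)$ and $(t,x)\in S_T$, then
\begin{equation}\label{4.3}
\jb{r}|v(t,x)|_n\lesssim\bigl\||v(t,\cdot)|_{n+2}\bigr\|_{L^2(A_x)}.
\end{equation}
If also $t\ge1$ and $1\le j\le n$, then
\begin{equation}\label{4.4}
|v(t,x)|_n^2\lesssim\Bigl(\sup_{[t-1,t]\times A_x}|v|_{n-j}\Bigr)\Bigl(\sup_{[t-1,t]\times A_x}|v|_{n+j}\Bigr).
\end{equation}
\end{lemma}

\pf{Lemma \ref{lem4.2}}If $r>2$, a translation in the radial variable carries $A_x$ onto $\{1\le|y|\le2\}$ and multiplies volumes by a factor comparable to $r^{-2}$. It preserves the fields $\Gamma$, so by \eqref{3.7} it changes $|\cdot|_n$ by a bounded factor. After a translation in time, we are left with two fixed compact Lipschitz regions, on which $|v|_n\approx\sum_{|\alpha|\le n}|\partial^\alpha v|$.

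On these regions \eqref{4.3} is the embedding $H^2\subset L^\infty$. For \eqref{4.4}, apply the classical inequality $\|w\|_{C^j}^2\lesssim\|w\|_{C^0}\|w\|_{C^{2j}}$ to the derivatives of $v$ of order at most $n-j$. To recall its proof, each point is the vertex of a cone of fixed size inside the region. Taylor's formula on this cone, shrunk by a factor $h\le1$, and the equivalence of norms on polynomials of degree less than $2j$ give $\|w\|_{C^j}\lesssim h^{-j}\|w\|_{C^0}+h^j\|w\|_{C^{2j}}$. Take $h^{2j}=\|w\|_{C^0}/\|w\|_{C^{2j}}$.\qed

\section{The Continuity Argument and Global Existence.}

We now prove Theorem \ref{thm1.1}. We use the standard local theory in the following form.

\begin{theorem}\label{thm5.1}
There is a $\delta_0>0$ such that the following holds. Let $f,g\in C^\infty(\E)$ vanish for large $r$, satisfy the compatibility conditions to infinite order, and obey $\|f\|_{H^{101}}+\|g\|_{H^{100}}\le\delta_0$. Then \eqref{1.2} has a smooth solution on a maximal interval $[0,T_*)$, $T_*>0$, and it belongs to $C_0^\infty(S_T)$ for each $T<T_*$. If $|u'|+|u''|\le\delta_0$ on $[0,T_*)\times\E$, then $T_*=\infty$.
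\end{theorem}

See Keel-Smith-Sogge \cite[Theorem 9.4 and Lemma 9.6]{KSS}. Their proof is written for one speed. As is noted in \cite{MNS}, it rests only on energy estimates and so applies under \eqref{1.4}. The assertion about supports follows by comparing with the zero solution in Corollary \ref{cor2.2}.

It suffices to construct, for data of bounded support, a global solution with $|u'|\lesssim\eps$. Indeed, let $\chi$ be the cutoff of \S3. For general data and $R\ge1$, the truncations $(1-\chi(x/R))(f,g)$ are compatible and satisfy \eqref{1.6} with $C\eps$ in place of $\eps$, uniformly in $R$. By Corollary \ref{cor2.2}, the corresponding solutions $u_R$ and $u_{R'}$ agree for $r+c_*t\le\min(R,R')$. They therefore define a global smooth solution with small gradient, and the same corollary shows that it is unique.

Assume, then, that the data have bounded support, and let $u$ be the solution given by Theorem \ref{thm5.1}. We first note that
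\begin{equation}\label{5.1}
\bigl\|z_0|u'|_{100}\bigr\|_2+\sup_\E\bigl(z_0|u|_{98}+z_0^2|u'|_{98}\bigr)\lesssim\eps\qquad\text{at }t=0.
\end{equation}
To see this, solve the equation for $\partial_t^2u$. Then $U=u'$ satisfies $\partial_tU=\sum_{i=1}^3a_i(U)\partial_iU+b(U)U$, with $a_i$ and $b$ smooth near $0$. Hence each $Z^\alpha U$ is a sum of terms $a(U)Z^{\beta_1}U\cdots Z^{\beta_p}U$, with $p\ge1$ and $\sum|\beta_i|\le|\alpha|$, in which $\partial_t$ does not occur. Estimate the factor of highest order in weighted $L^2$ by \eqref{1.6}, and the others in $L^\infty$ by \eqref{1.6} and Sobolev's inequality. This bounds the first term in \eqref{5.1}. The rest follows from \eqref{4.3} and $|u|_{101}\lesssim|u|+z_0|u'|_{100}$.

Our only bootstrap assumption is that, for some $T<T_*$,
\begin{equation}\label{5.2}
z_0\,z_I^{2/3}\,|\partial u^I|_{56}\le\eps^{1/2}\quad\text{on }S_T,\qquad1\le I\le D.
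\end{equation}
For small $\eps$ we shall deduce, in turn, the following bounds on $S_T$:
\begin{enumerate}
\item[\bf i.)] $|u'|_{50}\lesssim\eps^{1/2}\tau^{-1}$;
\item[\bf ii.)] $z_0\,z_I^{1/3}\,|\partial u^I|_{64}\lesssim\eps^{1/2}\tau^\delta$ for each $I$;
\item[\bf iii.)] $z_0\,z_I^{2/3}\,|\partial u^I|_{56}\lesssim\eps$ for each $I$.
\end{enumerate}
The supremum over $S_T$ of the left side of \eqref{5.2} is continuous in $T$, and by \eqref{5.1} it is $O(\eps)$ at $T=0$. Since (iii) improves \eqref{5.2}, it will hold for all $T<T_*$. Theorem \ref{thm5.1} then gives $T_*=\infty$, and Theorem \ref{thm1.1} follows.

\medskip
\pf{(i)}By \eqref{5.2} and \eqref{3.1},
\[
z_0|Q|_{55}\lesssim z_0|u'|_{56}^2\lesssim\eps\,z_0^{-1}\sum_{J=1}^Dz_J^{-4/3}\lesssim\eps\,\tau^{-1}z^{-4/3}.
\]
In view of \eqref{5.1}, Theorem \ref{thm3.1} with $\mu=1$ gives $|u^I|_{51}\lesssim\eps\tau^{-1}$ for $r\le2+c_It/2$. Elsewhere $z_0\approx\tau$, and the bound for $\partial u^I$ is contained in \eqref{5.2}.\qed

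\medskip
\pf{(ii)}Define $\gamma$ by \eqref{2.1}. By (i), $|\gamma|+|\gamma'|\lesssim\eps^{1/2}(1+t)^{-1}$. Applying $Z^\alpha$ to \eqref{1.2}, we find that $\Box_\gamma Z^\alpha u$ is a linear combination of products of components of $Z^{\beta_1}u'$ and $Z^{\beta_2}u'$, where
\[
|\beta_1|\le|\beta_2|\le|\alpha|,\qquad|\beta_1|+|\beta_2|\le|\alpha|+1.
\]
If $|\alpha|\le100$, then $|\beta_1|\le50$, and so the first factor is $O(\eps^{1/2}(1+t)^{-1})$ by (i). If $Z^\alpha=\partial_t^j$, only translations occur.

We begin with the translations. Let
\[
E(t)=\sum_{j\le100}\int_\E e_0(\partial_t^ju)\,dx,\qquad
X(t)=\sum_{|\alpha|\le100}\|\partial^\alpha u'(t,\cdot)\|_2.
\]
Lemma \ref{lem2.3} and (i) give $X\lesssim E^{1/2}+\eps^{1/2}X$, and hence $X\lesssim E^{1/2}$. Since $\partial_t^{j+1}u=0$ on $\partial\K$, Lemma \ref{lem2.1} with $\psi=1$ yields
\[
\frac{dE}{dt}\lesssim\frac{\eps^{1/2}}{1+t}X^2\lesssim\frac{\eps^{1/2}}{1+t}E.
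\]
By \eqref{5.1} and Gronwall's inequality, $X\lesssim\eps(1+t)^\delta$ if $\eps$ is small. In particular, $|u'|_{98}\lesssim\eps(1+t)^\delta$ for $r\le2$. Interpolating between this and (i) by means of \eqref{4.4}, we get
\begin{equation}\label{5.3}
|u'|_{74}^2\lesssim\eps(1+t)^{\delta-1}\qquad\text{for }r\le2.
\end{equation}
(For $t\le1$ this needs no interpolation.)

We can now include the rotations. The weight $\psi=1+e^{-c_*t}\jb{r}^2$ is admissible in Lemma \ref{lem2.1} and is bounded on $\partial\K$. Its only purpose is to handle the times $t\le1$. Let
\[
Y(t)=\sum_{|\alpha|\le74}\int_\E\psi\,e_0(Z^\alpha u)\,dx.
\]
Then $Y(0)\lesssim\eps^2$ by \eqref{5.1}. Lemma \ref{lem2.1}, with \eqref{5.3} for the boundary term, gives
\[
\frac{dY}{dt}\lesssim\frac{\eps^{1/2}}{1+t}Y+\eps(1+t)^{\delta-1}.
\]
Thus $Y\lesssim\eps(1+t)^\delta$ for small $\eps$. As $\psi(t,\cdot)$ varies by a bounded factor on each $A_x$, \eqref{4.3} implies
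\[
z_0\,\psi^{1/2}|u'|_{72}\lesssim\eps^{1/2}\tau^\delta.
\]
For $t\le1$ this contains (ii), because $\psi^{1/2}\gtrsim z_I$ there. For $t\ge1$, we use $\psi\ge1$ and interpolate with \eqref{5.2}, taking $n=64$ and $j=8$ in \eqref{4.4}.\qed

\medskip
\pf{(iii)}When at most $63$ vector fields are applied to \eqref{1.3}, each resulting product has one factor controlled by \eqref{5.2} and the other by (ii). Hence
\begin{equation}\label{5.4}
z_0|Q^I_{JK}|_{63}\lesssim\eps\,\tau^\delta z_0^{-1}\bigl(z_J^{-2/3}z_K^{-1/3}+z_J^{-1/3}z_K^{-2/3}\bigr).
\end{equation}
The expression in parentheses is at most $z_J^{-1}+z_K^{-1}$. By \eqref{3.1},
\[
z_0|Q|_{63}\lesssim\eps\,\tau^{\delta-1}z^{-1}\lesssim\eps\,\tau^{2\delta-1}z^{-1-\delta}.
\]
Theorem \ref{thm3.1} with $\mu=1-2\delta$ gives
\begin{equation}\label{5.5}
|u|_{59}\lesssim\eps\,\tau^{2\delta-1}.
\end{equation}
This proves (iii) for $r\le1$. For the rest of the proof we fix $I$, put $c=c_I$, and let $r\ge1$.

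We first integrate along incoming rays. The last two estimates show that $R_{57}(u^I)\lesssim\eps\,\tau^{3\delta-1}z^{-1-\delta}$. By \eqref{5.1} and Lemma \ref{lem3.3}(a),
\begin{equation}\label{5.6}
|\partial_+(ru^I)|_{57}\lesssim\eps\,\tau^{3\delta-1}.
\end{equation}

To integrate along outgoing rays, we estimate the terms of $R_{56}(u^I)$ separately. For the null form and the angular term, \eqref{4.2}, \eqref{5.5}, \eqref{5.6} and (ii) give
\[
r|Q^I_{II}|_{56}+r^{-1}|u^I|_{58}\lesssim\eps\,\tau^{4\delta-1}z_0^{-1}.
\]
If neither $J$ nor $K$ equals $I$, then \eqref{5.4} and \eqref{3.1} with $p=1$ give
\[
r|Q^I_{JK}|_{56}\lesssim\eps\,\tau^{\delta-1}\hat z^{-1}.
\]
If exactly one of them equals $I$, then \eqref{5.4} and \eqref{3.1} with $p=2/3$ and $p=1/3$ give
\[
r|Q^I_{JK}|_{56}\lesssim\eps\,\tau^\delta\bigl(\tau^{-2/3}z_I^{-1/3}+\tau^{-1/3}z_I^{-2/3}\bigr)\hat z^{-1}.
\]
Since $z_I\lesssim\tau$, $\hat z\le z_0\le\tau$, and $4\delta-1/3=-\delta$, these three bounds add up to
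\[
R_{56}(u^I)\lesssim\eps\,z_I^{-2/3}\tau^{4\delta-1/3}\hat z^{-1}\le\eps\,z_I^{-2/3}\hat z^{-1-\delta}.
\]
Lemma \ref{lem3.3}(b) now yields $|\partial_-(ru^I)|_{56}\lesssim\eps z_I^{-2/3}$. Inserting this, \eqref{5.5} and \eqref{5.6} into \eqref{4.1}, we obtain
\[
r|\partial u^I|_{56}\lesssim\eps\,z_I^{-2/3}+\eps\,\tau^{-4/5}\lesssim\eps\,z_I^{-2/3}.
\]
This is (iii), and the proof of Theorem \ref{thm1.1} is complete.\qed

\end{document}
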